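# Exact distribution of finite-time Lyapunov exponents for chimera states, and the entropy of dense oscillator networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of finite-time Lyapunov exponents of a stationary chimera state is derived in closed form in the limit of many oscillators. The formula accounts for the central peak and two shoulders seen in simulations, and shows that this shape can also occur without a chimera. The exact signature is an asymmetry: for every averaging time, the excess of negative over positive exponents equals the fraction of coherent oscillators. For infinite averaging times, the largest topological entropy of a dense network of $N$ phase oscillators is proved to have exact order $N\ln\ln N/\ln N$. The mean positive part of the Lyapunov spectrum therefore vanishes as $N\to\infty$ for typical initial conditions.

## I. Introduction

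Growth rates of small perturbations, measured over a window of finite length, are called finite-time or local Lyapunov exponents (LLEs). Their distribution distinguishes types of motion that the asymptotic exponents do not [1]. Closed forms are rare, the Ulam map being one example [2].

In a chimera state, a ring of identical oscillators splits into a coherent and an incoherent domain [3–5]. Botha [6] computed LLE distributions for such states and repeatedly found an asymmetric central peak between two shoulders. He fitted this shape with twelve parameters and proposed it as a signature of chimeras. Botha and Kolahchi [7] later compared it with distributions of conditional exponents. This evidence is numerical, and it leaves open whether the shape implies a chimera.

More attention has gone to infinite averaging times. Wolfrum et al. [8] found numerically that the Lyapunov spectrum of a chimera approaches the continuous spectrum of the continuum limit, which has no unstable part. Finite chimeras have accordingly been described as transients with weak, spatially extensive chaos [9]. For the Kuramoto model, the decay of the largest exponent with $N$ has been studied by simulation and stochastic approximation [10]. Takeuchi et al. [11] argued that the bulk of the spectrum of a globally coupled system is that of one unit forced by the mean field. Such single-unit exponents are studied for phase oscillators in Ref. [12]. Rigorous results exist for exponents of macroscopic observables in coupled maps [13]. We know of no earlier formula for the LLE distribution of a chimera, and of no earlier proof that the entropy per oscillator of a dense network tends to zero.

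Here we obtain both. We derive the distribution, extract from it a necessary and sufficient test for a chimera, and determine the largest order of entropy that a dense network can have. No simulations are used.

## II. Model and methods

We consider

$$\dot\varphi_i=\omega_i-\sum_{j=1}^N a_{ij}\sin(\varphi_i-\varphi_j+\alpha),\qquad |a_{ij}|\le \frac1N. \tag{1}$$

Any network with couplings of size $O(1/N)$ takes this form after a change of time unit. This includes the cosine kernel and the step kernel of fixed relative range used in Ref. [6]. Oscillator $i$ feels the local field $W_i=\sum_j a_{ij}e^{\mathrm i\varphi_j}$. The Jacobian is $\operatorname{diag}(d_i)+B$, where

$$d_i=-\operatorname{Re}\big(e^{\mathrm i(\varphi_i+\alpha)}W_i^*\big),\qquad B_{ik}=a_{ik}\cos(\varphi_i-\varphi_k+\alpha).$$

Let $M$ be the tangent map over a window $[t,t+T]$, with singular values $\sigma_1\ge\dots\ge\sigma_N$. The LLEs are $\lambda_k=T^{-1}\ln\sigma_k$.

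The Gram–Schmidt LLEs $\tilde\lambda_k$ also depend on an orthonormal frame $O$. If $MO=O'\Gamma$, with $O'$ orthogonal and $\Gamma$ upper triangular with positive diagonal, then $\tilde\lambda_k=T^{-1}\ln\Gamma_{kk}$. By the *standard algorithm* [14] we mean starting from the coordinate frame at time $0$ and carrying it from window to window. We compare both kinds of LLE with the single-oscillator exponents

$$\ell_i=\frac1T\int_t^{t+T}d_i\,dt'.$$

To describe chimeras, take the ring $x\in\mathbb R/\mathbb Z$ with $x_i=i/N$, $\omega_i=\omega$ and $a_{ij}=G(x_i-x_j)/N$. The kernel $G$ is Riemann integrable, with $|G|\le1$. In a field $R(x)e^{\mathrm i(\Theta(x)+\Omega t)}$, the angle $\theta=\varphi-\Theta-\Omega t+\alpha$ obeys

$$\dot\theta=\Delta-R\sin\theta,\qquad \Delta=\omega-\Omega. \tag{2}$$

Where $R\ge|\Delta|$, place $\theta$ at the equilibrium with $\cos\theta\ge0$. Where $R<|\Delta|$, give it the invariant density, proportional to $1/|\dot\theta|$. Let $\mu_x$ be the resulting law of $\varphi$ at $t=0$. A *stationary state* [3,5] is a solution of

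$$R(x)e^{\mathrm i\Theta(x)}=\int G(x-y)\int e^{\mathrm i\varphi}\,\mu_y(d\varphi)\,dy. \tag{3}$$

The left side is then continuous in $x$. We assume that $\Delta\ne0$ and that $\{R=|\Delta|\}$ has zero length. The *coherent domain* is $\{R>|\Delta|\}$, and its length is denoted by $f$. The *incoherent domain* is $\{R<|\Delta|\}$. The state is a *chimera* if $0<f<1$.

We say that snapshots *converge* to the state if $N^{-1}\sum_i\delta_{(x_i,\varphi_i)}$ tends weakly to $dx\,\mu_x(d\varphi)$. Since $\mu_x$ is weakly continuous in $x$, this holds almost surely when the phases are drawn independently from the laws $\mu_{x_i}$.

## III. Results and discussion

The first result reduces the tangent dynamics to single oscillators, with a total error that does not grow with $N$. It and Theorem 2 are proved in Appendix A.

**Theorem 1.** *Along every trajectory of Eq. (1), the following hold.*

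*(a) With the $\ell_i$ arranged in decreasing order, $\sum_k(\lambda_k-\ell_k)^2\le2e^{6T}$.*

*(b) For the standard algorithm, without rearrangement, $\sum_k(\tilde\lambda_k-\ell_k)^2\le e^{6(t+T)}/T^2$.*

*(c) For every frame and every convex $\psi$, $\sum_k\psi(\tilde\lambda_k)\le\sum_k\psi(\lambda_k)$.*

For a point $x$ of the incoherent domain, put

$$\nu=\sqrt{\Delta^2-R^2},\qquad s=\sin\frac{\nu T}2,\qquad b=\frac{R|s|}{\nu},\qquad z=\sinh\frac{T\lambda}2.$$

**Theorem 2.** *Suppose that the snapshots at time $0$ converge to a stationary state, and fix $T>0$. Then the histogram $N^{-1}\sum_k\delta_{\lambda_k}$ converges weakly to*

$$P_T=Q+S_T.$$

*Here $Q$ is the image of length on the coherent domain under $x\mapsto-\sqrt{R^2-\Delta^2}$. The measure $S_T$ is the integral over the incoherent domain of the probability densities*

$$p_x(\lambda)=\frac{T|\Delta|}{2\pi\nu}\,\frac{s^2\sqrt{1+z^2}}{(s^2+z^2)\sqrt{b^2-z^2}},\qquad |z|<b. \tag{4}$$

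*When $b=0$, $p_x$ stands for a unit mass at $0$. The standard algorithm has the same limit on each fixed window.*

Equation (4) has no fitting parameters. In the variable $z$ it is a Lorentzian multiplied by an arcsine density. The first factor produces the central peak, and the second produces the shoulders.

The law $P_T$ is unchanged by translations of the ring and by phase shifts. By compactness of these symmetries, the statement about the $\lambda_k$ therefore also holds at arbitrarily late times for a wandering chimera, provided the snapshots approach the family of shifted copies of the state.

The following consequences are proved in Appendix B.

**Corollary.**

*(a) Signature. For every $T>0$,*

$$f=P_T(\lambda<0)-P_T(\lambda>0). \tag{5}$$

*The state is a chimera if and only if this difference lies strictly between $0$ and $1$.*

*(b) Shape. For a chimera, suppose that $R$ has a nondegenerate global minimum $R_0>0$, and that $\nu_0=\sqrt{\Delta^2-R_0^2}<2\pi/T$. Then the density of $S_T$ diverges at least logarithmically at the two shoulders*

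$$\lambda=\pm\frac2T\operatorname{arsinh}\Big(\frac{R_0}{\nu_0}\sin\frac{\nu_0T}2\Big).$$

*If also $2R_0^2>\Delta^2$, this density has a central peak: it decreases strictly with $|\lambda|$ near $0$.*

*(c) Inversion. For a chimera, the support of $P_T$ has upper edge $(2/T)\operatorname{arsinh}(|\Delta|T/2)$. The family $(P_T)_{T>0}$ determines $|\Delta|$ and the distribution of $R$ over the ring.*

If $P_T$ has no atom at $0$, Eq. (5) gives a counting rule. The number of negative LLEs minus the number of positive ones is the number of coherent oscillators, up to $o(N)$.

The peak and shoulders alone do not imply a chimera. Take $G=1$, $\alpha=\pi/2$, constant $\Theta$, a constant $R\in(0,1)$, and $\Delta=(1+R^2)/2$. Then $\nu=(1-R^2)/2$, and the mean of $e^{\mathrm i\theta}$ is $\mathrm i(\Delta-\nu)/R=\mathrm iR$, so Eq. (3) holds. This state has $f=0$. Yet for $R=0.6$ and $\nu T<2\pi$, its density (4) has a central peak and two singular edges.

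We next turn to long averaging times. As $T\to\infty$, $P_T$ tends to $Q+(1-f)\delta_0$, in agreement with the continuous spectrum of Ref. [8]. The true Lyapunov exponents require the opposite order of limits, where Theorem 1 gives no information. The next theorem controls their positive part without assuming that the state is stationary. Let $h$ be the topological entropy of the flow (1), and write $\lambda^+=\max(\lambda,0)$.

**Theorem 3.** *There are absolute constants $c,C>0$ such that the following hold for all large $N$.*

*(a) For every $\alpha$,*

$$c\,\frac{N\ln\ln N}{\ln N}\ \le\ \sup_{(a_{ij}),(\omega_i)}h\ \le\ C\,\frac{N\ln\ln N}{\ln N}. \tag{6}$$

*(b) If the frequencies are identical and $(a_{ij})$ has rank at most $r$, then $h\le C_rN^{2/3}\ln N$, with $C_r$ depending only on $r$.*

*(c) Take windows $[0,T]$ with integer $T$. For almost every initial condition,*

$$\limsup_{T\to\infty}\sum_k\lambda_k^+\le h.$$

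*If $E_T$ are sets of initial conditions of normalized volume at least $e^{-\gamma T}$, the average of $\sum_k\lambda_k^+$ over $E_T$ has upper limit at most $h+\gamma$. Both statements also hold for Gram–Schmidt LLEs in any frame.*

The upper bounds and part (c) are proved in Appendix C, and the lower bound in Appendix D.

Part (b) applies with $r=3$ to the cosine kernel of Ref. [4]. The second statement of (c) covers transient chimeras: take $E_T$ to be the initial conditions that have not collapsed by time $T$, and $\gamma$ just above the escape rate. As long as $\gamma=o(N)$, the average fraction of exponents above any fixed positive level tends to zero. The positive shoulder in Theorem 2 thus reflects stretching that is later undone. The chaos of Ref. [9] may be extensive in dimension, but it cannot be extensive in entropy.

## IV. Conclusion

The characteristic distribution reported in Ref. [6] has an exact large-$N$ counterpart, given by Theorem 2. Its peak and shoulders come from the drifting oscillators, while its asymmetry measures the coherent domain. At infinite averaging times, the entropy per oscillator vanishes for all networks (1), and the rate in Eq. (6) is optimal for this class.

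These results have limits. Theorem 2 concerns the histogram of all exponents, in the Euclidean norm on the phases. It does not give the law of the maximal LLE, nor the law after a delay embedding. For Gram–Schmidt frames carried over arbitrarily long runs, we prove only the convex-order bound of Theorem 1(c). Theorem 3 is asymptotic in $N$ and does not show that the largest exponent tends to zero. The networks that attain its lower bound are designed for the purpose and are not chimeras.

## Appendix A: Derivation of the distribution

**Proof of Theorem 1.** We use two standard majorization results [15]. By Weyl's inequalities, the logarithms of the diagonal entries of $\Gamma$ are majorized by the logarithms of its singular values. By the Gel'fand–Naimark theorem, $\ln\sigma(XY)-\ln\sigma(Y)$ is majorized by $\ln\sigma(X)$. Majorization implies the corresponding inequality for sums of convex functions, so Weyl's result gives (c).

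Let $M(t,u)$ be the full propagator and $M_0(t,u)$ that of $\operatorname{diag}(d_i)$. Put $X(t)=M(t,0)M_0(t,0)^{-1}$. Variation of constants gives

$$X-I=\int_0^tM(t,u)B(u)M_0(t,u)^{-1}du,$$
$$X^{-1}-I=-\int_0^tM_0(t,u)B(u)M(t,u)^{-1}du.$$

We have $|d_i|\le1$, and $B$ has Frobenius norm at most $1$. Both integrals therefore have Frobenius norm at most $(e^{3t}-1)/3$.

Since $\operatorname{tr}X\le\sum_k\sigma_k(X)$, we have $\sum_k(\sigma_k(X)-1)^2\le\|X-I\|_F^2$, and likewise for $X^{-1}$. As $(\ln\sigma)^2\le(\sigma-1)^2+(\sigma^{-1}-1)^2$, it follows that

$$\|\ln\sigma(X(t))\|_2\le\tfrac{\sqrt2}3\,(e^{3t}-1). \tag{A1}$$

For (a), start the window at $0$ and apply the Gel'fand–Naimark theorem to $M=XM_0$.

For (b), the triangular factor of $M(t,0)$ is $\Gamma^X(t)M_0(t,0)$, where $\Gamma^X$ is that of $X$. Hence

$$T(\tilde\lambda_k-\ell_k)=\ln\Gamma^X_{kk}(t+T)-\ln\Gamma^X_{kk}(t).$$

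Weyl's inequalities and (A1) bound both terms. ∎

**Proof of Theorem 2.** We first make the usual mean-field comparison. Let $\bar\varphi_i(t)$ start at $\varphi_i(0)$ and evolve in the prescribed field $w(x_i,t)=R(x_i)e^{\mathrm i(\Theta(x_i)+\Omega t)}$. On any bounded time interval,

$$\epsilon_N=\max_{i,t}\Big|\sum_ja_{ij}e^{\mathrm i\bar\varphi_j(t)}-w(x_i,t)\Big|\to0.$$

For continuous $G$, this follows from weak convergence, the invariance of $\mu_x$ in the rotating frame, and Eq. (3). Equicontinuity makes the convergence uniform. For general $G$, enclose it between continuous kernels $G_-\le G\le G_+$. Replacing $G$ by $G_-$ changes the sum and the limiting integral by at most $\int(G_+-G_-)+o(1)$, which can be made arbitrarily small.

The difference $u=\max_i|\varphi_i-\bar\varphi_i|$ satisfies $u(t)\le\int_0^t(2u+\epsilon_N)$, so $u\to0$. Thus $\ell_i$ is uniformly close to the window average $\ell$ of $-R\cos\theta$ along Eq. (2). This average is a continuous function of $(x_i,\varphi_i(0))$. By Theorem 1, both histograms converge to the law of $\ell$ under $dx\,\mu_x(d\varphi)$. That law is the same for every window.

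On the coherent domain, $\ell=-\sqrt{R^2-\Delta^2}$. On the incoherent domain, $d\ln|\dot\theta|/dt=-R\cos\theta$, so $e^{T\ell}=\dot\theta(T)/\dot\theta(0)$.

Differentiating twice shows that $g=1/\dot\theta$ obeys $\ddot g=\Delta-\nu^2g$. Its extreme values are $1/(\Delta\pm R)$. Hence $g=\Delta\nu^{-2}(1+k\cos\beta)$, where $k=R/|\Delta|$ and $\dot\beta=\nu$. Under the invariant law $\beta$ is uniform, and

$$e^{T\ell}=\frac{1+k\cos\beta}{1+k\cos(\beta+\nu T)}. \tag{A2}$$

If $b=0$, this gives $\ell=0$. Otherwise, with $\chi=\beta+\nu T/2$,

$$\tanh\frac{T\ell}2=\frac{ks\sin\chi}{1+k\cos(\nu T/2)\cos\chi}.$$

Put $y=\tanh(T\lambda/2)$. The event $\ell\le\lambda$ is

$$ks\sin\chi-ky\cos(\nu T/2)\cos\chi\le y.$$

The left side is a sinusoid in $\chi$ of amplitude $k\sqrt{(s^2+z^2)/(1+z^2)}$, while $y=z/\sqrt{1+z^2}$. Therefore

$$\operatorname{Prob}(\ell\le\lambda)=\frac12+\frac1\pi\arcsin\frac{z}{k\sqrt{s^2+z^2}},\qquad |z|\le b.$$

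Differentiation in $\lambda$ gives Eq. (4). ∎

## Appendix B: Properties of the distribution

**(a)** The measure $S_T$ is even. The measure $Q$ has mass $f$ and lives on $\lambda<0$. This gives Eq. (5). It also shows that $Q$ is the negative half of $P_T$ minus the mirror image of the positive half.

**(b)** For $0<\nu<2\pi/T$, the ratio $s/\nu$ is positive and decreasing in $\nu$. So $b$ has positive derivative in $R$, and it takes its minimum $b_0>0$ at the minimum $x_0$ of $R$. Near that point, $b^2-b_0^2\asymp(x-x_0)^2$.

Put $\delta=|z^2-b_0^2|$. For $C\sqrt\delta\le|x-x_0|\le c$, we have $0<b^2-z^2\le C'(x-x_0)^2$, and hence $p_x\ge c'/|x-x_0|$. The integral over $x$ therefore grows at least as a constant times $\ln(1/\delta)$.

Next, since $s^2\le1$,

$$\frac{\partial\ln p_x}{\partial(z^2)}\le\frac12\Big(\frac1{b^2-z^2}-\frac1{s^2+z^2}\Big).$$

This is negative when $2z^2<b^2-s^2=b^2(2-\Delta^2/R^2)$. If $2R_0^2>\Delta^2$, that condition holds for all incoherent $x$ whenever $2z^2<b_0^2(2-\Delta^2/R_0^2)$.

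**(c)** We always have $b<|\Delta|T/2$, and $b\to|\Delta|T/2$ as $R\uparrow|\Delta|$. Since $R$ is continuous and the state is a chimera, this gives the upper edge, and hence $|\Delta|$. Then $Q$ gives the distribution of $R$ on the coherent domain.

Averaging Eq. (A2) over $\beta$ gives

$$\langle e^{T\ell}\rangle=1+(|\Delta|/\nu-1)(1-\cos\nu T).$$

It follows that

$$\frac{d^2}{dT^2}\int e^{T\lambda}S_T(d\lambda)=\int_{R<|\Delta|}\nu(|\Delta|-\nu)\cos(\nu T)\,dx.$$

Uniqueness of the cosine transform determines the distribution of $\nu$ on $(0,|\Delta|)$. Any remaining length has $R=0$. ∎

## Appendix C: Upper bounds on the entropy

Polynomial approximation as a tool for bounding entropy is due to Yomdin [16]. Bounds like Lemma 2 below are known for analytic maps in a fixed dimension [16,17], but we need a constant that is linear in $N$. The other ingredients are that each oscillator preserves order on its circle, and that the local fields can be described cheaply.

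Let $\|\cdot\|$ be the maximum norm and $V$ the vector field (1). Its Lipschitz constant is at most $2$ for real phases. On the strip $|\operatorname{Im}\varphi_i|\le1/2$ it is at most $4$, and there $|V_i-\omega_i|\le2$.

The *$t$-diameter* of a set is the largest diameter of its images over the times $[0,t]$. Let $\mathcal N(t,\epsilon)$ be the least number of sets of $t$-diameter at most $\epsilon$ that cover the torus. By submultiplicativity,

$$h(\epsilon):=\lim_{t\to\infty}\frac{\ln\mathcal N(t,\epsilon)}t=\inf_{t>0}\frac{\ln\mathcal N(t,\epsilon)}t,\qquad h=\lim_{\epsilon\to0}h(\epsilon).$$

We use two standard facts.

- **Taylor bound.** A holomorphic function bounded by $A$ on a polydisc differs from its Taylor polynomial of total degree $D$ by at most $A\varrho^D$ on the polydisc shrunk by a factor $\varrho\le1/2$. This follows from Cauchy's estimates along complex lines.
- **Warren's bound** [18]. A family of $n\ge N$ real polynomials of degree at most $D$ in $N$ variables has at most $(8eDn/N)^N$ sign patterns, zeros included.

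Let $F$ be the lifted time-$\tau$ map. For a set $E$ of $m\tau$-diameter at most $1$, fix $y^\circ\in E$. Write $u_n(y)=y(n\tau)-y^\circ(n\tau)\in[-1,1]^N$. Then $u_{n+1}=g_n(u_n)$, where

$$g_n(u)=F(y^\circ(n\tau)+u)-F(y^\circ(n\tau)).$$

**Lemma 1.** *Let $0<\eta\le1$. Suppose that, for each $n<m$, a real polynomial map $p_n$ of degree at most $D$ is within $\eta e^{-2m\tau}/m$ of $g_n$ on the real $\eta$-neighbourhood of $u_n(E)$. Then $E$ splits into at most $(CmD^m/\eta)^N$ sets of $m\tau$-diameter at most $3\eta e^{2\tau}$.*

*Proof.* Set $q_0=\mathrm{id}$ and $q_{n+1}=p_n\circ q_n$. Each $g_n$ has Lipschitz constant at most $e^{2\tau}$, so induction gives

$$\|q_n(u_0)-u_n\|\le(n/m)\,\eta\,e^{2(n-m)\tau}\le\eta.$$

Classify the points of $E$ by the signs of $q_{n,i}(u_0)-j\eta$, for $n<m$, $i\le N$ and integers $|j|\le\lceil2/\eta\rceil$. These are at most $7mN/\eta$ polynomials of degree at most $D^m$, so Warren's bound gives the count. Within a class, the $u_n$ differ by at most $3\eta$. Intermediate times cost a factor $e^{2\tau}$. ∎

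**Lemma 2 (small scales).** *For integers $L\ge8$, $h\le h(e^{-L})+CN(\ln L)/L$.*

*Proof.* Take $\tau=L/8$, $m=L^2$, $D=2L^2$ and $\eta=e^{-L^2-L}$. Let $E$ have $m\tau$-diameter at most $e^{-L}$.

Each $g_n$ is holomorphic and bounded by $1/2$ on $\|u\|\le e^{-L/2}/2$. The neighbourhood in Lemma 1 lies in $\|u\|\le2e^{-L}$, so we may take $\varrho=e^{-L/4}$. The Taylor error is at most $e^{-L^3/2}\le\eta e^{-2m\tau}/m$. Thus $E$ splits into at most $(CmD^m/\eta)^N$ sets of $m\tau$-diameter at most $e^{-L^2}$.

Apply this on successive intervals of length $m\tau$ to the members of a cover at scale $e^{-L}$. We obtain

$$h(e^{-L^2})\le h(e^{-L})+\frac N{m\tau}\ln\frac{CmD^m}\eta\le h(e^{-L})+C'N\frac{\ln L}L.$$

Now iterate along $L,L^2,L^4,\dots$. Each added term is at most a quarter of the previous one. ∎

A *code* is a family of piecewise continuous functions $\hat W_i(t)$ on $[0,\tau]$ with $|\hat W_i|\le1$.

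**Lemma 3 (large scales).** *Let $\tau$ be an integer exceeding an absolute constant, and put $\eta=e^{-7\tau}$. Suppose there is a list of at most $e^N$ codes such that every orbit has one with*

$$\max_i\int_0^\tau|W_i-\hat W_i|\,dt\le\eta.$$

*Then $h(e^{-\tau})\le CN(\ln\tau)/\tau$.*

*Proof.* **Step 1: cells.** Fix a code. Let $\xi_i(t;v_i)$ be the phase of oscillator $i$, started at $v_i$ and driven by $\hat W_i$. If the orbit $y$ has this code and $v$ is real with $\|v-y(0)\|\le\eta$, Gronwall's inequality gives

$$\|\xi(t;v)-y(t)\|\le2\eta e^\tau. \tag{C1}$$

Put $\delta=1/(32\tau)$. Divide $[0,2\pi)$ according to the integer parts of $e\,\xi_i(n;v_i)/\delta$, for $n=0,\dots,\tau$. Each $\xi_i(n;\cdot)$ is increasing, with total increase $2\pi$. So there are at most $C\tau^2$ intervals, and driven solutions from one interval stay within $\delta$ of each other.

A *cell* consists of the initial conditions with a given code and a given interval for each $i$. There are at most $(C'\tau^2)^N$ cells. By (C1), each has $\tau$-diameter at most $1$.

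**Step 2: complex extension.** Fix a cell and a point $v^\circ$ in it. Put

$$\Lambda_i=\max_{t\le\tau}\partial_v\xi_i(t;v_i^\circ)\in[1,e^\tau],\qquad \rho_i=\frac1{4\tau\Lambda_i}.$$

For complex $v_i$, let $u=\xi_i(t;v_i)-\xi_i(t;v_i^\circ)$. While $|u|\le1$, the rate $\dot u/u$ differs from its linearized value by at most $|u|$. So, as long as $|u|\le1/(2\tau)$,

$$e^{-1/2}\le\frac{|u(t)|}{|u(0)|\,\partial_v\xi_i(t;v_i^\circ)}\le e^{1/2}.$$

The upper bound shows that $\xi$ is holomorphic, with $|u|\le1/(2\tau)$, on the polydisc $\Pi$ of centre $v^\circ$ and radii $\rho_i$. The lower bound shows that the cell lies in $|v_i-v_i^\circ|\le2\delta/\Lambda_i=\rho_i/4$. Since $\eta\le\rho_i/4$, the real $\eta$-neighbourhood $U$ of the cell lies in $\Pi$ shrunk by a factor $1/2$.

**Step 3: polynomial approximation.** The defect $\mathbf r=V(\xi)-\dot\xi$ is holomorphic in $v$. Put $[\mathbf r]=\max_i\int_0^\tau|r_i|\,dt$. On $\Pi$ we have $[\mathbf r]\le4\tau$. On $U$, (C1) and the accuracy of the code give

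$$[\mathbf r]\le2\tau\eta e^\tau+\eta\le e^{-5\tau}.$$

For complex $\zeta$, solve

$$\dot\Phi=V(\Phi)-(1-\zeta)\,\mathbf r,\qquad\Phi(0)=v.$$

The solution is $\xi$ at $\zeta=0$ and the true orbit at $\zeta=1$. If $|\zeta|[\mathbf r]e^{4\tau}\le1/5$, Gronwall's inequality keeps it in the strip, with $\|\Phi-\xi\|\le1/5$. We can therefore write

$$\Phi(\tau)=\xi(\tau;v)+\sum_{k\ge1}\zeta^kc_k(v),$$

with each $c_k$ holomorphic on $\Pi$. Cauchy's estimates in $\zeta$ give $\|c_k\|\le e^{5\tau k}$ on $\Pi$ and $\|c_k\|\le e^{-2k}$ on $U$.

On $U$, then, $F$ is within $e^{-3\tau^2}$ of $\xi(\tau;v)+\sum_{k\le3\tau^2}c_k(v)$. After subtracting $\xi(\tau;v^\circ)$, this function is bounded by $e^{16\tau^3}$ on $\Pi$. Its Taylor polynomial of degree $D=\tau^4$ is real, and it approximates $F$ on $U$ with error at most

$$e^{-3\tau^2}+e^{16\tau^3}2^{-\tau^4}\le\eta e^{-2\tau^2}/\tau.$$

**Step 4: counting.** Take $m=\tau$, and group orbits by the cells they visit at times $0,\tau,\dots,(m-1)\tau$. There are at most $(C'\tau^2)^{N\tau}$ groups. Lemma 1 splits each group into at most $(C\tau^{4\tau+1}e^{7\tau})^N$ sets of $\tau^2$-diameter at most $3e^{-5\tau}$. Hence $\ln\mathcal N(\tau^2,e^{-\tau})\le CN\tau\ln\tau$. ∎

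Under the hypothesis of Lemma 3, Lemmas 2 and 3 together give $h\le CN(\ln\tau)/\tau$. It remains to construct the codes.

**Upper bound in Theorem 3(a).** We use random sampling, as in Maurey's empirical method [19]. Put $\tau=\lfloor(\ln N)/40\rfloor$, $n=\lceil\sqrt N\rceil$ and $\delta=N^{-1/5}\le e^{-8\tau}$. For a given orbit, draw $j_1,\dots,j_n$ independently and uniformly, and set

$$W_i'=\frac Nn\sum_{l=1}^na_{ij_l}e^{\mathrm i\varphi_{j_l}}.$$

This is an average of independent terms of modulus at most $1$ and mean $W_i$. Hoeffding's inequality gives $\mathbb E|W_i'-W_i|^{40}\le CN^{-10}$ at each time. By Jensen's and Markov's inequalities, $\int_0^\tau|W_i'-W_i|\,dt>\tau\delta$ has probability at most $CN^{-2}$. Some sample therefore works for all $i$ at once.

Each function $\varphi_{j_l}(t)-\omega_{j_l}t$ is $1$-Lipschitz and starts in $[0,2\pi)$. Such functions have a uniform $\delta$-net of size $e^{C\tau/\delta}$. Replacing them by elements of the net gives a code with error at most $2\tau\delta\le e^{-7\tau}$. The number of codes is at most $(Ne^{C\tau/\delta})^n\le e^N$. This proves the upper bound in Eq. (6).

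**Theorem 3(b).** Pass to the frame in which $\omega=0$; this does not change distances between orbits. Choose a largest nonsingular square submatrix of $(a_{ij})$, with maximal absolute determinant. By Cramer's rule, every row is a combination of its at most $r$ rows, with coefficients of modulus at most $1$. It is thus enough to approximate these fields uniformly to accuracy $e^{-8\tau}/r$.

Since $\|V\|\le2$ on the strip, each field extends holomorphically to $|\operatorname{Im}t|<1/4$, with modulus at most $2$. On each of $4\tau$ intervals of length $1/4$, the required accuracy needs $O_r(\tau)$ Taylor coefficients with $O_r(\tau)$ digits each. Projecting the resulting $\hat W_i$ onto the unit disc does not increase the error. This gives at most $e^{C_r\tau^3}$ codes, so we may take $\tau=\lfloor(N/C_r)^{1/3}\rfloor$.

**Theorem 3(c).** Kozlovski [20] proved that a $C^\infty$ map of a compact Riemannian manifold has entropy equal to the exponential growth rate of $\int\max_{0\le k\le N}\sigma_1\cdots\sigma_k\,d\mathrm{vol}$. Here $\sigma_k$ are the singular values of the derivative of the iterates, and the empty product is $1$. For the time-one map, this says

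$$\int\exp\Big(T\sum_k\lambda_k^+\Big)d\mathrm{vol}=e^{hT+o(T)}.$$

Markov's inequality and the Borel–Cantelli lemma give the almost-everywhere bound, a known consequence (compare Ref. [21]). Jensen's inequality on $E_T$ gives the bound $h+\gamma$. Theorem 1(c) transfers both to Gram–Schmidt exponents. ∎

## Appendix D: Networks that attain the bound

We build many pairs of oscillators. The members of a pair are contracted in turn, which amplifies their mutual coupling of size $1/N$. The resulting kick is computed by a Melnikov integral [22].

**The network.** Define $L$ by $e^{3L/2}/(2N)=\kappa$, where $\kappa=e^{2K}$ and $K=L^{1/3}$. Then $L\sim\frac23\ln N$ and $\kappa=N^{o(1)}$. Put

$$\mathcal P=16\pi L,\qquad A_1(t)=L\Big(\frac12+\cos\frac t{8L}\Big),\qquad A_2(t)=A_1(t-\mathcal P/3).$$

A pair has frequencies $\omega_1=1$ and $\omega_2=0$. In the variables $\vartheta_k=\varphi_k-\omega_kt$, with $\{k,l\}=\{1,2\}$, we want

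$$\dot\vartheta_k=-\dot A_k\sin\vartheta_k-\frac1N\sin\big(\vartheta_k-\vartheta_l+(\omega_k-\omega_l)t+\alpha\big).$$

The forcing $-\dot A_k\sin\vartheta_k$ is a sum of two terms $-\frac1{16}\sin(\varphi_k-\omega't-c'+\alpha)$, with $\omega'=\omega_k\pm1/(8L)$. Each term is supplied by $\lceil N/16\rceil$ oscillators that have no inputs and have phase $\omega't+c'$. Their weights are at most $1/N$. Four such groups drive all the pairs, and at least $N/3$ mutually uncoupled pairs can be formed from the other oscillators.

With $Y_k=e^{A_k}\tan(\vartheta_k/2)$, the equations become

$$\dot Y_k=-\frac{e^{A_k}+e^{-A_k}Y_k^2}{2N}\,\sin\big(\vartheta_k-\vartheta_l+(\omega_k-\omega_l)t+\alpha\big). \tag{D1}$$

Divide time into the *stages* $[-\mathcal P/3,\mathcal P/6]$ and $[\mathcal P/6,2\mathcal P/3]$, repeated periodically. In each stage, one member $k$ has $A_k$ rising to $3L/2$, while the other has $A_l\le L$. The roles alternate. Measure $t$ from the peak of $A_k$, and put $\sigma=\omega_k-\omega_l=\pm1$. Then $A_l(0)=0$ and $\dot A_l(0)=\sigma\beta$, where $\beta=\sqrt3/16$.

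**The kick.** Suppose a stage starts with $Y_k\in[0,2e^K]$ and $Y_l\in[1,e^K]$. We claim that $Y_l$ changes by $o(1)$ throughout the stage, and that the total change of $Y_k$ is

$$\kappa\big[m\sin(\beta^{-1}\ln Y_l+c)+o(1)\big]. \tag{D2}$$

Here $m>0$ is an absolute constant, $c$ depends only on the stage, and the errors are uniform.

Both $A$'s are at least $-L/2$, we have $e^L/N=N^{-1/3+o(1)}$, and a stage lasts $O(\ln N)$. A continuity argument in (D1) therefore keeps both $Y$'s of size $N^{o(1)}$. It also shows that $Y_l$ changes by at most $N^{-1/3+o(1)}$ and that the quadratic terms contribute $o(1)$.

Since $e^{A_k}|\vartheta_k|\le2|Y_k|$, we may drop $\vartheta_k$ from the sine in the equation for $Y_k$. We may also freeze $Y_l$ in $\vartheta_l=2\arctan(Y_le^{-A_l})$. Both steps cost $o(1)$. The change of $Y_k$ is then $-\kappa\operatorname{Im}(e^{\mathrm ic'}I)+o(1)$, where $c'$ depends only on the stage and

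$$I=\int g\,e^{\mathrm i\sigma t-\mathrm i\vartheta_l}\,dt,\qquad g=e^{A_k-3L/2}\le e^{-c_0t^2/L}$$

for an absolute constant $c_0>0$.

Integrate by parts, using $ge^{\mathrm i\sigma t}=(\dot A_k+\mathrm i\sigma)^{-1}\frac d{dt}(ge^{\mathrm i\sigma t})$. The boundary terms are $O(e^{-L/2})$. The term containing $\ddot A_k=O(1/L)$ is $O(L^{-1/2})$. Thus

$$I=\int\frac{\mathrm i\,g\,e^{\mathrm i\sigma t-\mathrm i\vartheta_l}}{\dot A_k+\mathrm i\sigma}\,\dot\vartheta_l\,dt+o(1),\qquad\dot\vartheta_l=-\dot A_l\operatorname{sech}(A_l-\ln Y_l).$$

Put $t_*=\sigma\beta^{-1}\ln Y_l=O(K)$. For $|t|=O(K)$ we have $g\to1$, $\dot A_k\to0$, $\dot A_l\to\sigma\beta$ and $A_l=\sigma\beta t+o(1)$.

The tails are negligible. For $|t|\ge\mathcal P/6$ we have $g\le e^{-L/2}$. On $|t|\le\mathcal P/6$ the function $A_l$ is monotone, so for fixed $S$ the variation of $\vartheta_l$ outside $|t-t_*|\le S$ is $O(e^{-\beta S})$.

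Substituting $u=\sigma\beta(t-t_*)$ and letting $S\to\infty$ gives

$$I=-e^{\mathrm i\beta^{-1}\ln Y_l}\int_{-\infty}^\infty e^{\mathrm iu/\beta}(\tanh u-\mathrm i\operatorname{sech}u)\operatorname{sech}u\,du+o(1).$$

The integral equals

$$\frac{\mathrm i\pi}\beta\Big(\operatorname{sech}\frac\pi{2\beta}-\operatorname{csch}\frac\pi{2\beta}\Big)\ne0,$$

which proves (D2).

**Counting orbits.** Consider the intervals $J_j=[e^{2j},e^{2j+1}]$ contained in $[1,e^K]$. There are at least $\lfloor K/2\rfloor$ of them. Since $2\pi\beta<1$, each contains a full period of the sine in (D2).

Take a curve of states at the start of a stage, on which $Y_l$ traverses $[1,e^K]$ and $0\le Y_k\le2e^K$. For each $j$, it has a subarc on which $Y_l$ traverses $J_j$. Since $\kappa\gg e^K$, the final value of $Y_k$ on this subarc goes both below $1$ and above $e^K$. On a smaller subarc it traverses exactly $[1,e^K]$, while the final $Y_l$ lies in $[0,2e^K]$. The image is a curve of the same type for the next stage. By induction, every finite sequence of intervals is realized by an orbit.

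If two orbits use different intervals in some stage, their values of $\ln Y_l$ differ by at least $1-o(1)$ throughout that stage. When one of them has $\vartheta_l=\pi/2$, their phases differ by more than $1/2$.

The pairs choose their sequences independently, and there are two stages in each period. Hence

$$h\ge\frac N3\cdot\frac{2\ln\lfloor K/2\rfloor}{\mathcal P}\ge c\,\frac{N\ln\ln N}{\ln N}.$$

This completes the proof of Theorem 3. ∎

## References

1. A. Prasad and R. Ramaswamy, Phys. Rev. E **60**, 2761 (1999).
2. C. Anteneodo, Phys. Rev. E **69**, 016207 (2004).
3. Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).
4. D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).
5. O. E. Omel'chenko, Nonlinearity **31**, R121 (2018).
6. A. E. Botha, arXiv:1601.01538; Sci. Rep. **6**, 29213 (2016).
7. A. E. Botha and M. R. Kolahchi, Sci. Rep. **8**, 1830 (2018).
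8. M. Wolfrum, O. E. Omel'chenko, S. Yanchuk and Y. L. Maistrenko, Chaos **21**, 013112 (2011).
9. M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).
10. O. V. Popovych, Y. L. Maistrenko and P. A. Tass, Phys. Rev. E **71**, 065201 (2005); M. Carlu, F. Ginelli and A. Politi, arXiv:1710.03966.
11. K. A. Takeuchi, H. Chaté, F. Ginelli, A. Politi and A. Torcini, Phys. Rev. Lett. **107**, 124101 (2011).
12. A. Pikovsky, F. Bagnoli and S. Iubini, arXiv:2606.26172.
13. M. Ahmad and M. Tanzi, arXiv:2609.27484.
14. G. Benettin, L. Galgani, A. Giorgilli and J.-M. Strelcyn, Meccanica **15**, 9 (1980).
15. R. Bhatia, *Matrix Analysis* (Springer, 1997), Chaps. II and III.
16. Y. Yomdin, Israel J. Math. **57**, 285 (1987); Ergodic Theory Dynam. Systems **11**, 583 (1991).
17. D. Burguet, G. Liao and J. Yang, arXiv:1404.1771; G. Binyamini and D. Novikov, Ann. of Math. **190**, 145 (2019).
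18. H. E. Warren, Trans. Amer. Math. Soc. **133**, 167 (1968). For the form that includes zero signs, see P. W. Goldberg and M. R. Jerrum, Machine Learning **18**, 131 (1995).
19. G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle, École Polytechnique (1980–81).
20. O. S. Kozlovski, Ergodic Theory Dynam. Systems **18**, 405 (1998).
21. D. Burguet, Commun. Math. Phys. **375**, 1201 (2020).
22. V. K. Melnikov, Trans. Moscow Math. Soc. **12**, 1 (1963).
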